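# Superradiance of closely spaced multi-level emitters: The role of dipole orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical results for three V-type emitters have recently suggested that multi-level interference sets a lower bound on the emitter separation for superradiance. We treat this question analytically, with error bounds that hold at all times. For every $N\ge3$ we construct an emitter with non-parallel transition dipoles for which a chain of $N$ loses its burst at small separation, and we prove that the corresponding two-level chain keeps it. For $N=3$, a V system with orthogonal dipoles suffices. For parallel dipoles, almost every dense array radiates like a random sub-array of two-level emitters, which limits the burst but need not remove it. The burst survives as the separation vanishes in the three-emitter chain studied earlier. In a triangle it is absent only in a finite window of separations, obtained in closed form. The initial slope of the emission rate detects none of these effects.

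## I. Introduction

Inverted emitters that are closer than a wavelength can release their energy in a superradiant burst [1,2]. At very small distances, near-field shifts compete with the buildup of this burst. For two-level emitters, the competition has been solved for two and three atoms [3] and studied numerically in small random samples [4] and in chains [5], where the burst was found to persist. Larger arrays are usually classified by the initial slope of the emission rate [6,7]. For two-level emitters this slope does not depend on the coherent interactions [8], and it can miss bursts that develop later [9].

Less is known for multi-level emitters. Work on inverted clouds and arrays has mainly addressed competing decay channels [10,11]. Interference between near-resonant transitions has been studied in excitation spectra [12] and semiclassically in thin films of V-type atoms [13], where the local field can block one of the transitions. Closest to the present work, Rahat and Koch [14] integrated the master equation for a chain of three V-type emitters with parallel dipoles. From the initial slope, they inferred a lower bound on the separation for superradiance that two-level emitters do not have.

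Here we prove that such a bound exists in chains of any length $N\ge 3$, for suitable emitters with non-parallel dipoles. The proof controls the whole emission curve. We also show that the chain of Ref. [14] has no such bound when its lines are well resolved, and we determine what parallel dipoles do instead.

Section II introduces the model and a reduction that is uniform in time. Section III A evaluates the initial slope, Sec. III B establishes the lower bound, Sec. III C treats parallel dipoles, and Sec. III D discusses the range of validity. We conclude in Sec. IV. The longer proofs are in the appendices.

## II. Theoretical framework

We consider $N$ identical emitters at positions $d\,\vec\xi_A$, where the $\vec\xi_A$ fix the shape of the array and $d$ its scale. Each emitter has a ground state $|g\rangle$ and $q$ excited levels $|k\rangle$ of frequency $\omega_k$, including single-emitter shifts. Let $\hat\sigma_{A,k}=|g\rangle\langle k|_A$. All emitters start in the same level $|e\rangle$, and we call this state $\hat\rho_0$. We set $\Delta=\min_{k\ne e}|\omega_k-\omega_e|>0$.

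In the frame rotating at $\omega_e$, the master equation [14] reads

$$
\partial_t\hat\rho=\mathcal L\hat\rho=-i[\hat H_0+\hat V,\hat\rho]+\sum_{A,B,k,m}\Gamma^{km}_{AB}\Big(\hat\sigma_{B,m}\hat\rho\,\hat\sigma^\dagger_{A,k}-\tfrac12\{\hat\sigma^\dagger_{A,k}\hat\sigma_{B,m},\hat\rho\}\Big),\tag{1}
$$

with $\hat H_0=\sum_{A,k}(\omega_k-\omega_e)\hat\sigma^\dagger_{A,k}\hat\sigma_{A,k}$ and $\hat V=\sum_{A\neq B}\sum_{k,m}J^{km}_{AB}\hat\sigma^\dagger_{A,k}\hat\sigma_{B,m}$. Since the transitions are near-resonant, we evaluate the free-space Green's tensor at a common wavelength $\lambda$:

$$
J^{km}_{AB}=-\tfrac{3\lambda}{2}\,\vec\mu_k^{\,*}\cdot\mathrm{Re}\,\mathbf G_{AB}\cdot\vec\mu_m,\qquad \Gamma^{km}_{AB}=3\lambda\,\vec\mu_k^{\,*}\cdot\mathrm{Im}\,\mathbf G_{AB}\cdot\vec\mu_m .\tag{2}
$$

The dipoles are scaled so that $\Gamma^{km}=\vec\mu_k^{\,*}\cdot\vec\mu_m$ is the decay matrix of one emitter. Its largest eigenvalue is $\Gamma$, and $\Gamma_e=\Gamma^{ee}>0$. For $\epsilon=2\pi d/\lambda\le1$,

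$$
J^{km}_{AB}=\frac{3\,\vec\mu_k^{\,*}\cdot(1-3\vec n_{AB}\otimes\vec n_{AB})\cdot\vec\mu_m}{4\epsilon^3\xi_{AB}^3}+O(\Gamma/\epsilon),\qquad \Gamma^{km}_{AB}=\Gamma^{km}+O(\epsilon^2\Gamma),\tag{3}
$$

where $\vec\xi_A-\vec\xi_B=\xi_{AB}\vec n_{AB}$ with $|\vec n_{AB}|=1$. The leading terms define the near-field interaction $\hat V_{\rm nf}$ and the Dicke-limit dissipator $\mathcal D$.

The emission rate is $S(t)=-\partial_t\langle\hat n\rangle=\langle\hat S\rangle$, where $\hat n$ counts excitations and $\hat S=\sum\Gamma^{km}_{AB}\hat\sigma^\dagger_{A,k}\hat\sigma_{B,m}$. Its initial value is $R=N\Gamma_e$. In the Dicke limit, $\hat S$ becomes $\hat S_0=\sum\Gamma^{km}\hat D_k^\dagger\hat D_m$ with $\hat D_k=\sum_A\hat\sigma_{A,k}$. On states with $n$ excitations, summing a row in the product basis gives

$$
\hat S_0\le\Gamma\sum_k\hat D_k^\dagger\hat D_k\le\Gamma\,n(N-n+1).\tag{4}
$$

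As in Ref. [4], we measure a burst by its height,

$$
\eta=\sup_{t\ge0}S(t)/S(0)-1 .\tag{5}
$$

We write $\eta_{\rm near}$ for its limit when first $\epsilon\to0$ and then $\Delta\to\infty$, with all detunings scaled together. The opposite order defines $\eta_{\rm far}$. These limits describe near-field shifts much larger and much smaller than the level spacing. Upper bounds refer to $\limsup$ and lower bounds to $\liminf$. Taking $\Delta\gg\Gamma$ removes quantum beats of relative size $\Gamma/\Delta$, which even a single emitter can show. **The separation has a lower bound for superradiance if $\eta_{\rm far}>0$ and $\eta_{\rm near}=0$.**

Our main tool is a secular approximation for the dynamics after the first photon, which prepares $|\psi_1\rangle=N^{-1/2}\hat D_e|e\dots e\rangle$. Split $\hat H_0+\hat V=\hat K+\hat H'$, with $\hat K$ Hermitian and $[\hat K,\hat n]=0$. Let $\hat P_j$ be the eigenprojectors of $\hat K$, and let $\delta$ be the smallest spacing of its distinct eigenvalues ($\delta=\infty$ for $\hat K=0$). Define $\mathcal P\hat X=\sum_j\hat P_j\hat X\hat P_j$, $\mathcal L'=-i[\hat H',\cdot\,]+\mathcal D$, $\Lambda=\|\hat H'\|+\Gamma$, and

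$$
S_1(\tau)=\mathrm{Tr}\big[\hat S_0\,e^{\tau\mathcal P\mathcal L'}\mathcal P\hat\rho_1\big],\qquad\hat\rho_1=|\psi_1\rangle\langle\psi_1| .\tag{6}
$$

**Lemma 1.** *Uniformly in $t\ge0$,*

$$
S(t)=Re^{-Rt}+\int_0^tRe^{-R(t-\tau)}S_1(\tau)\,d\tau+O\!\Big(\frac{\Lambda^2}{\delta}+\epsilon^2\Gamma+\frac{\Gamma^2}{\Delta}\Big).\tag{7}
$$

*The constant depends only on $N$, $q$ and the shape. The term $\Gamma^2/\Delta$ is absent for $q=1$.*

Secular limits are standard [15], and time-uniform bounds in terms of a Liouvillian gap are known [16]. Trapped excitation closes that gap in our problem, so Appendix A uses the finite number of emitted photons instead.

For $\hat K=\hat V_{\rm nf}$ we have $\delta\propto\Gamma/\epsilon^3$ and $\Lambda=O(\Delta+\Gamma/\epsilon)$, so the error vanishes in the near limit. Up to this error, there is no burst if $S_1(\tau)\le R$ for all $\tau$.

## III. Results

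### A. Initial emission rate

**Theorem 1.** *For any number of emitters, geometry and level structure,*

$$
\gamma\equiv\frac{dS}{dt}(0)=\sum_{A\ne B}|\Gamma^{ee}_{AB}|^2-N\sum_k|\Gamma^{ek}|^2 .\tag{8}
$$

*Proof.* $\hat V$ annihilates fully excited states, so $\hat\rho_0$ commutes with the Hamiltonian. The jump term contributes

$$
\sum_{A,B,C,D}\Gamma^{ee}_{AB}\Gamma^{ee}_{CD}\langle\hat\sigma^\dagger_{A,e}\hat\sigma^\dagger_{C,e}\hat\sigma_{D,e}\hat\sigma_{B,e}\rangle=\sum_{A\neq C}\big(\Gamma_e^2+|\Gamma^{ee}_{AC}|^2\big).
$$

The anticommutator contributes $-\langle\hat S^2\rangle=-N(N-1)\Gamma_e^2-N\sum_k|\Gamma^{ek}|^2$. ∎

Equation (8) adds cross damping to the two-level result [6–8]. It contains neither $J^{km}_{AB}$ nor $\Delta$, and interference only shifts it by a constant. A separate single-emitter cross shift, as kept in Ref. [14], would enter through a diagonal element of its commutator with $\Gamma^{km}$. This element vanishes for real coefficients.

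The chain of Ref. [14] has $|\Gamma^{12}|^2=\Gamma_e^2/2$. Hence $\gamma=\Gamma_e^2[4f(\epsilon)^2+2f(2\epsilon)^2-9/2]$, where $f(x)\ge1-x^2/5$ is the normalized pair decay rate. This is positive for all $d\le0.09\lambda$.

The small-distance sign change and the detuning dependence in Figs. 4 and 5 of Ref. [14] therefore cannot be properties of the derivative at $t=0$. A finite time step would probe the secular slope $R[S_1(0)-R]$ of Eq. (7) instead. This may explain those figures, but we have not reproduced the numerics.

### B. Lower bound on the emitter separation

In a chain along $\vec n$, all pairs share the near-field matrix

$$
T^{km}=\tfrac34\,\vec\mu_k^{\,*}\cdot(1-3\vec n\otimes\vec n)\cdot\vec\mu_m .\tag{9}
$$

We first show that there is a burst to be lost. This proves, for all $N\ge3$, the survival observed numerically in Ref. [5].

**Theorem 2.** *Consider an equidistant chain with $N\ge3$ and $T^{ee}\neq0$. For two-level emitters, $\liminf_{\epsilon\to0}\eta>0$. For multi-level emitters, $\eta_{\rm far}>0$.*

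The proof is in Appendix B.

Now take three excited levels whose dipoles span a plane, such that $T$ has two nonzero eigenvalues $t_\pm$. Denote the eigenvectors by $|\pm\rangle$ and the superposition without a dipole by $|0\rangle$. Define

$$
p=1-|\langle0|e\rangle|^2,\qquad\bar\Gamma_e=\sum_{\alpha=\pm}|\langle\alpha|e\rangle|^2\,\Gamma^{\alpha\alpha}.
$$

Thus $p$ is the bright weight of $|e\rangle$, and $\bar\Gamma_e$ is its decay rate after dephasing in the eigenbasis of $T$.

**Theorem 3.** *Fix any chain with $N\geq3$. Except for finitely many values of $t_-/t_+$, we have $\eta_{\rm near}=0$ whenever*

$$
2(N-1)\bar\Gamma_e+\tfrac18N^4p^2\,\Gamma\le N\Gamma_e .\tag{10}
$$

*Consequently, for every $N\ge3$ there are emitters whose equidistant chain has a lower bound on the separation for superradiance, while their two-level approximation has none.*

Appendix C proves the first statement. For the second, give $|\pm\rangle$ real dipoles of equal length $\sqrt{\Gamma'}$, coplanar with the chain and at angles $\theta_\pm$ to it. Require $\tan\theta_+\tan\theta_-=2$, which makes $T^{+-}=0$. Choose

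$$
|e\rangle=\sqrt{1-p}\,|0\rangle+\sqrt{p/2}\,\big(|+\rangle+|-\rangle\big),
$$

and complete it to an orthonormal basis of excited levels. With $\kappa=\cos(\theta_+-\theta_-)$, we have $\Gamma_e=p\Gamma'(1+\kappa)$, $\bar\Gamma_e=p\Gamma'$ and $\Gamma\le2\Gamma'$. Condition (10) therefore holds for

$$
\kappa\ge1-1/N,\qquad 0<p\le4/N^4 .
$$

The first inequality is met when $s=\tan\theta_+$ is close to $\sqrt2$. For $s\ne\sqrt2$, the ratio $t_-/t_+=-2(1+s^2)/(4+s^2)$ is strictly monotonic, so the exceptional values can be avoided. It also differs from $-1$, so $T^{ee}=p(t_++t_-)/2\neq0$ and Theorem 2 applies.

Physically, the first photon at most doubles the decay rate of each remaining emitter. It also switches on the near field, which dephases $|+\rangle$ and $|-\rangle$. If their dipoles had added constructively, this nearly halves the rate again. The dark component cannot radiate, so later photons do not rebuild the burst.

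For three emitters, neither a dark state nor the limit $\Delta\gg\Gamma$ is needed.

**Theorem 4.** *Consider an equidistant chain of three V-type emitters with real orthogonal dipoles coplanar with the chain. Let the initial level have the larger dipole, at angle $\theta$ to the chain. Suppose that both eigenvectors of $T$ satisfy $\Gamma^{\alpha\alpha}\le3\Gamma_e/4$. Then, except for finitely many angles,*

$$
\eta=O(\epsilon^2+\epsilon^3\Delta/\Gamma).
$$

The proof is in Appendix D. For example, if the second level decays at $\Gamma_e/4$, the hypothesis reads $27\cos^4\theta-22\cos^2\theta+4\le0$. This includes $43^\circ\le\theta\le58^\circ$.

### C. Parallel transition dipoles

For parallel dipoles, only one superposition $|b\rangle$ of the excited levels couples to the field [13]. It decays at the rate $\Gamma$, and $p=|\langle b|e\rangle|^2=\Gamma_e/\Gamma$.

In an isolated emitter, $\hat H_0$ converts dark states into $|b\rangle$. After the first photon, the near field shifts this conversion out of resonance, and the set of dark emitters freezes.

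**Theorem 5.** *Let the dipoles be parallel and $\hat K=\hat V_{\rm nf}$. For chains, assume $T^{ee}\ne0$.*

*(a) For any $N$ and $q$ and almost every shape in $\mathbb R^{3N}$,*

$$
S_1(\tau)=\sum_{X\subseteq\{1,\dots,N\}}\frac{|X|}{N}\,p^{|X|-1}(1-p)^{N-|X|}\,S_1^X(\tau),\tag{11}
$$

*where $S_1^X$ is the rate (6) for two-level emitters of linewidth $\Gamma$ on the sites $X$. It follows that $\eta_{\rm near}\le(N-1)p$.*

*(b) Equation (11) also holds for the equidistant chain of three emitters. There, $\eta_{\rm near}>0$ for every $p$. For the value $p=2/3$ of Ref. [14], $\eta_{\rm near}>0.017$.*

*(c) Any chain of V-type emitters with $2(N-1)(1-p)^{N-2}>N$ has $\eta_{\rm near}>0$.*

The proof is in Appendix E. By (a), a strong neighboring line almost removes the burst of a weak one when $Np\ll1$. By (b), the chain of Ref. [14] nevertheless has no lower bound on the separation.

The burst can still vanish at intermediate distances. Consider three V-type emitters on an equilateral triangle, with dipoles normal to its plane. Let $J\simeq3\Gamma/4\epsilon^3$ be the pair coupling of $|b\rangle$, and let $x=J/(\omega_e-\omega_{e'})$, where $e'$ is the other excited level.

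**Theorem 6.** *Let $0<p\le2/3$ and take $\Gamma/\Delta\to0$ at fixed $x\neq0$. Then $\eta\to0$ if and only if*

$$
\big(\sqrt{2-p}-\sqrt{1-p}\big)^2\le-x\le\big(\sqrt{2-p}+\sqrt{1-p}\big)^2 .\tag{12}
$$

The proof is in Appendix F. As the triangle shrinks, emitters prepared in the lower level thus lose the burst and then regain it. For the lower hydrogen level of Ref. [14], with $p=1/3$ and $\Gamma/\Delta\approx1.1\times10^{-3}$, Eq. (12) corresponds to $0.009\lambda\lesssim d\lesssim0.025\lambda$.

Equations (7) and (9) of Ref. [14], read literally, give $\hat V$ the sign opposite to our Eq. (2). That sign would move the window to the upper level and leave Theorems 1–5 unchanged.

### D. Range of validity

The regimes are distinguished by comparing the near-field shift $J\sim\Gamma/\epsilon^3$ with $\Delta$. The two are equal near

$$
d_*=\frac{\lambda}{2\pi}\Big(\frac{\Gamma}{\Delta}\Big)^{1/3}.
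$$

For $\epsilon\ll1$ and $\Gamma\ll\Delta$, our error terms are small for $J^2\ll\Gamma\Delta$ in Theorem 2, for $J\gg\Delta$ in Theorem 4, and for $J\gg\Delta^2/\Gamma$ in Theorems 3 and 5. These conditions are sufficient, and we have not estimated their prefactors, which depend on the array. Equation (1) itself requires point-like emitters, a single ground state and $J\ll\omega_e$.

Because $d_*$ depends on the linewidth, thresholds stated through $d/\lambda$ and $\Delta/\omega_e$ do not carry over between species. For example, a transition dipole of 1 D gives $J/2\pi\approx0.4$ Hz at $7\,\mu$m. With hyperfine splittings in the MHz range, molecules at the micrometer distances proposed in Ref. [14] should therefore behave as two-level emitters.

## IV. Conclusions

Multi-level interference can impose a lower bound on the separation for superradiance in chains of any length $N\ge3$, even though the equidistant two-level chain has none. We proved this for non-parallel dipoles and for the emission rate at all times. Parallel dipoles reduce a generic dense array to a random two-level sub-array. In the three-emitter chain and triangle, their burst persists as the separation vanishes.

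Several questions remain open. The emitter in Theorem 3 depends on $N$, and we do not know whether one emitter can serve for all $N$. We have also not solved the three-emitter chain near $d_*$, where it may have a window like that of the triangle.

## Appendix A: Proof of Lemma 1

Constants $C$ depend only on $N$, $q$ and the shape. We may assume $\Lambda\le\delta$ and $\Gamma\le\Delta$, since otherwise the claim follows from $S,S_1\le C\Gamma$.

*Stability.* Let $\hat\rho_a(t)$ be Hermitian, with residual $\hat r=(\partial_t-\mathcal L)\hat\rho_a$ obeying $\|\hat r(t)\|\le\zeta$ for all $t$. Then

$$
\hat\rho_a(t)-\hat\rho(t)=e^{t\mathcal L}[\hat\rho_a(0)-\hat\rho_0]+\int_0^te^{\tau\mathcal L}\hat r(t-\tau)\,d\tau .
$$

The functional $\hat X\mapsto\mathrm{Tr}[\hat Se^{\tau\mathcal L}\hat X]$ is positive, and $-\zeta\le\hat r\le\zeta$. Since $\mathcal L^\dagger\hat n=-\hat S$, we also have $\int_0^\infty\mathrm{Tr}[\hat Se^{\tau\mathcal L}\hat 1]\,d\tau\le\mathrm{Tr}\,\hat n$. Hence, for all $t$,

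$$
|\mathrm{Tr}[\hat S\hat\rho_a(t)]-S(t)|\le C\big(\Gamma\|\hat\rho_a(0)-\hat\rho_0\|+\zeta\big).\tag{A1}
$$

*Approximate solution.* The map $e^{\tau\mathcal P\mathcal L'}\mathcal P=\lim_l(\mathcal Pe^{\tau\mathcal L'/l}\mathcal P)^l$ is positive and trace preserving. Thus

$$
\hat\varrho(t)=\int_0^tRe^{-R(t-\tau)}e^{\tau\mathcal P\mathcal L'}\mathcal P\hat\rho_1\,d\tau
$$

satisfies $\|\hat\varrho\|_1\le1$ and $\|\partial_t\hat\varrho\|_1\le2R$. It commutes with $\hat K$ and obeys $\partial_t\hat\varrho=\mathcal P\hat F$, where $\hat F=\mathcal L'\hat\varrho+Re^{-Rt}\hat\rho_1$. Set

$$
\hat Z=\sum_{i\ne j}\frac{\hat P_i\hat F\hat P_j}{i(E_i-E_j)},
$$

with $E_j$ the eigenvalues of $\hat K$. Then $i[\hat K,\hat Z]=(1-\mathcal P)\hat F$, $\|\hat Z\|\le C\Lambda/\delta$ and $\|\partial_t\hat Z\|\le C\Gamma\Lambda/\delta$.

Next, $\mathcal D\hat\rho_0=R\hat\rho_1-R\hat\rho_0-\hat Y$ with $\hat Y=\frac12\{\hat S_0-R,\hat\rho_0\}$. The vector $(\hat S_0-R)|e\dots e\rangle$ contains only fully excited states with exactly one emitter outside $|e\rangle$. Therefore $i[\hat H_0,\hat Z_0]=-\hat Y$ has a Hermitian solution with $\|\hat Z_0\|\le C\Gamma/\Delta$ and $[\hat V,\hat Z_0]=0$. For $q=1$, take $\hat Z_0=0$.

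For $\hat\rho_a=e^{-Rt}(\hat\rho_0+\hat Z_0)+\hat\varrho+\hat Z$, these relations give

$$
\partial_t\hat\rho_a+i[\hat K,\hat\rho_a]-\mathcal L'\hat\rho_a=(\partial_t-\mathcal L')\hat Z-e^{-Rt}(R+\mathcal D)\hat Z_0=O\big(\Lambda^2/\delta+\Gamma^2/\Delta\big).
$$

Restoring the exact dissipator and $\hat S$ costs $O(\epsilon^2\Gamma)$. The contributions of $\hat Z$ and $\hat Z_0$ to $\hat\rho_a(0)$ and to $\mathrm{Tr}[\hat S\hat\rho_a]$ lie within the stated error. Equation (A1) now gives Eq. (7). ∎

## Appendix B: Proof of Theorem 2

*Reduction to two levels.* At fixed $\epsilon$, apply Lemma 1 with $\hat K=\hat H_0$ and let $\Delta\to\infty$. Each term of $\hat V$ and $\hat S_0$ changes the level of at most one excitation. On states built from $|g\rangle$ and $|e\rangle$, $\mathcal P$ removes all such changes. Thus $S_1$ equals the two-level rate for $\hat K=0$, and Eq. (7) holds with error $O(\epsilon^2\Gamma)$ in both cases.

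*A sufficient condition.* For $n=N-1$ we have

$$
\hat S_0=\Gamma_e(N-2+N\hat\rho_1).\tag{B1}
$$

The no-jump state differs from $e^{-i\hat V\tau}|\psi_1\rangle$ by at most $N\Gamma_e\tau$ in norm. Hence

$$
S_1(\tau)\ge\Gamma_e\big(N-2+N|\langle\psi_1|e^{-i\hat V\tau}|\psi_1\rangle|^2\big)-4N^2\Gamma_e^2\tau .
$$

Let $|v_j\rangle$ be an eigenbasis of $\hat V$ in this sector. Set $w_j=N|\langle v_j|\psi_1\rangle|^2$ and $W=\sum_jw_j^2/N$. Every cosine has a positive Laplace transform, so for $z>0$,

$$
s_z\equiv z\!\int_0^\infty\! e^{-z\tau}S_1(\tau)\,d\tau\ge R+\Gamma_e(W-2)-4N^2\Gamma_e^2/z .
$$

Averaging Eq. (7) with the same weight gives $\eta\ge(s_z-R)/(z+R)-O(\epsilon^2)$. Choosing $z$ large and fixed, it suffices to show $\liminf_{\epsilon\to0}W>2$.

*The weights.* By reflection symmetry we can choose the basis so that at most $\lceil N/2\rceil$ weights are nonzero. They sum to $N$. As $\epsilon\to0$, the rescaled $\hat V$ tends to the matrix with off-diagonal entries $|A-B|^{-3}$. Its largest eigenvalue $\ell$ is simple, with a positive unit eigenvector $v$. One weight therefore tends to $w=(\sum_Av_A)^2$. Applying Cauchy–Schwarz to the others,

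$$
\liminf NW\ge w^2+\frac{(N-w)^2}{\lceil N/2\rceil-1}.
$$

For even $N$, the right side exceeds $2N$ if $w>2$. For odd $N$, it does so if $w>w_*=[2N+\sqrt{2N(N-1)}]/(N+1)$. Note that $w_*<2+\sqrt2$.

Since $w-1=\sum_{A\ne B}v_Av_B$, we have $w\ge1+\ell$. Separating the nearest-neighbor part $a=2\sum_A v_Av_{A+1}\le2$ gives $\ell\le a+(w-1-a)/8$, so also $w\ge8\ell-13$. The uniform trial vector gives

$$
\ell\ge m_N=2\sum_{r=1}^{N-1}(1-r/N)\,r^{-3},
$$

which increases with $N$.

Even $N$ is settled by $m_N>1$. For $N=3,5,7,9$, the bound $1+m_N$ exceeds $2.41,\,2.78,\,2.95,\,3.05$, while $w_*$ is at most $2.37,\,2.73,\,2.90,\,3$. For $N\ge11$, $m_N>2.1$ gives $w>3.8>w_*$. ∎

## Appendix C: Proof of Theorem 3

Take $\hat K=\hat V_{\rm nf}=\epsilon^{-3}\sum_{A\ne B}j_{AB}\sum_\alpha t_\alpha\hat\sigma^\dagger_{A,\alpha}\hat\sigma_{B,\alpha}$, where $j_{AB}=\xi_{AB}^{-3}>0$. We quote energies in units of $\epsilon^{-3}$ and exclude $t_+=t_-$.

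We define four subspaces, in which all unspecified emitters are in $|0\rangle$:

- $\mathcal A_1$ and $\mathcal A_2$ have one and two emitters in $|g\rangle$, respectively. Their energy is zero.
- $\mathcal A_\alpha$, for $\alpha=\pm$, is spanned by the pair states $|g_A\alpha_B\rangle+|\alpha_Ag_B\rangle$, of energy $t_\alpha j_{AB}$.

*Each subspace is invariant under $\mathcal P\hat H'$.* We must check that $\hat H'$ has no resonant coupling out of it.

$\hat V$ annihilates $\mathcal A_1$ and $\mathcal A_2$. The off-diagonal part of $\hat H_0$ creates one excitation $\beta=\pm$, which hops on two or three sites. The hopping determinants are $-j_{AB}^2$ and $2j_{AB}j_{AC}j_{BC}$, so none of the resulting energies is zero.

A pair state couples to $\mathcal A_1$ and to the state of $\mathcal A_{-\alpha}$ on the same pair. Both couplings are off resonance. It also couples to triples $\{A,B,C\}$ containing $g$, $\alpha$ and a second excitation $\beta$.

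- For $\beta=\alpha$, the characteristic polynomial of the $3\times3$ hopping matrix at $j_{AB}$ is $-j_{AB}(j_{AC}+j_{BC})^2\ne0$.
- For $\beta=-\alpha$, the Hamiltonian is the $6\times6$ matrix $t_+M_++t_-M_-$. Here $M_\beta$ exchanges $\beta$ and $g$, and its eigenvalues are $\pm j_{AB},\pm j_{AC},\pm j_{BC}$. The homogeneous polynomial $\det(t_+M_++t_-M_--t_\alpha j_{AB})$ is nonzero at $t_\alpha=0$, $t_{-\alpha}=1$. It therefore vanishes for only finitely many ratios, which we exclude.

*Populations.* Within $n<N$, let $\hat Q$ project onto the complement of the four subspaces. The jump operators of $\mathcal D$ annihilate $\mathcal A_1$, $\mathcal A_2$ and the antisymmetric pair states. They map $\mathcal A_\pm$ into $\mathcal A_2$ and preserve the number of emitters in $|0\rangle$. Hence they commute with $\hat Q$, and $\langle\hat Q\rangle$ is conserved by the secular dynamics.

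In $|\psi_1\rangle$, $\langle\hat Q\rangle$ is the probability that at least two of the $N-1$ excited emitters are bright. This is at most $\binom{N-1}{2}p^2$.

On $\mathcal A_\alpha$ we have $\mathcal P\hat S_0=2\Gamma^{\alpha\alpha}$. The population of $\mathcal A_\alpha$ starts at $(N-1)|\langle\alpha|e\rangle|^2(1-p)^{N-2}$ and decays at this rate. With $\|\hat S_0\|\le\Gamma(N+1)^2/4$ from Eq. (4), we obtain

$$
0\le S_1(\tau)-2(N-1)(1-p)^{N-2}\sum_\alpha|\langle\alpha|e\rangle|^2\,\Gamma^{\alpha\alpha}e^{-2\Gamma^{\alpha\alpha}\tau}\le\tfrac18N^4p^2\Gamma .\tag{C1}
$$

Condition (10) gives $S_1\le R$ at all times, and Lemma 1 gives $\eta_{\rm near}=0$. ∎

## Appendix D: Proof of Theorem 4

Take $\hat K=\hat V_{\rm nf}$ and note that $\Gamma=\Gamma_e$. Contractivity gives $\|\partial_t\hat\rho\|_1\le\|\mathcal L\hat\rho_0\|_1\le C\Gamma$. Equation (1) then implies $\|[\hat K,\hat\rho]\|_1\le C\Lambda$, so $\hat\rho-\mathcal P\hat\rho=O(\Lambda/\delta)$ at all times. Therefore

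$$
S(t)=\langle\mathcal P\hat S_0\rangle+O(\epsilon^2\Gamma+\epsilon^3\Delta),
$$

and it suffices to prove $\mathcal P\hat S_0\le3\Gamma_e$.

For $n\ne2$, this is Eq. (4). For $n=2$, we separate states that are odd and even under exchange of the outer emitters.

*Odd states.* We have $\sum_k\hat D_k^\dagger\hat D_k=2+\hat\Sigma-\hat\Pi$. Here $\hat\Sigma$ is the sum of the three emitter transpositions, and $\hat\Pi$ exchanges the two excited emitters. On states orthogonal to the fully symmetric ones, $\hat\Sigma\le0$. Thus $\hat S_0\le3\Gamma_e$ on odd states, and $\mathcal P$ preserves this bound.

*Even states.* With two excitations $\alpha$, the energies are $t_\alpha\ell_\pm$, where $\ell_\pm=(1\pm\sqrt{513})/16$. With one excitation of each kind, the Hamiltonian is $t_+M_++t_-M_-$. At $t_{-\alpha}=0$ its eigenvalues are $\pm t_\alpha$ and $\pm t_\alpha/8$, which differ from $t_\alpha\ell_\pm$. As in Appendix C, resonances occur for only finitely many ratios $t_-/t_+$.

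These ratios correspond to finitely many angles, because $\det T$ is a nonzero constant and $\mathrm{Tr}\,T$ is strictly monotonic in $\cos^2\theta$. At all other angles, $\mathcal P$ removes $\hat D_+^\dagger\hat D_-$ and its adjoint. The remainder is at most $4\max_\alpha\Gamma^{\alpha\alpha}\le3\Gamma_e$ by Eq. (4). ∎

## Appendix E: Proof of Theorem 5

Let $V_X^\nu$ be the two-level near-field Hamiltonian on the sites $X$, restricted to states with $\nu$ emitters in $|g\rangle$. Call $(X,\nu)$ *active* if $0<\nu<|X|$. For $\nu=0$ or $\nu=|X|$, $V_X^\nu=0$. For $\nu$ outside this range, its spectrum is empty.

**Lemma 2.** *For almost every shape, $V_X^\nu$ and $V_{X'}^{\nu'}$ have no common eigenvalue whenever $(X,\nu)$ is active and $X\not\subseteq X'$.*

*Proof.* The resultant of the two characteristic polynomials is real analytic on the connected space of distinct positions. It suffices to show that it is not identically zero. We use induction on $|X|$.

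Choose $A\in X\setminus X'$ and $B\in X\setminus\{A\}$, and fix all positions except $\vec\xi_A$ generically. The spectrum of $V_{X'}^{\nu'}$ does not depend on $\vec\xi_A$. If the resultant vanished identically, analyticity would make some fixed $E$ an eigenvalue of $V_X^\nu$ for every $\vec\xi_A$.

Sending $A$ to infinity shows that $E$ is an eigenvalue of $V^{l}_{X\setminus\{A\}}$ for $l=\nu$ or $l=\nu-1$. Now send $A$ to $B$ along a direction in which their coupling diverges. States with exactly one of them excited move to infinite energy, so $E$ is an eigenvalue of $V^\nu_{X\setminus\{A,B\}}$ or $V^{\nu-2}_{X\setminus\{A,B\}}$.

If $(X\setminus\{A\},l)$ is active, this contradicts the induction hypothesis. Otherwise, as always for $|X|=2$, we have $E=0$ and $\nu\in\{1,|X|-1\}$. Then $V_X^\nu$ is the matrix of pair couplings. Its determinant is generically nonzero, as one sees by grouping the sites into distant pairs and at most one triple. This is again a contradiction. ∎

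*(a)* Let $X$ be the set of emitters in $|g\rangle$ or $|b\rangle$. It is conserved by $\hat V$ and $\mathcal D$. The part of $\hat H_0$ that changes it connects $(X,\nu)$ with $(X\cup\{A\},\nu)$, where $1\le\nu\le|X|$. The latter sector is active, so $\mathcal P$ removes this part by Lemma 2.

The rest of $\hat H_0$ either shifts $|b\rangle$ or acts on the dark emitters alone. Each $X$ therefore radiates as a two-level array. Projecting $|\psi_1\rangle$ onto $X$ gives the corresponding two-level state, with the weight in Eq. (11).

Under these weights, $|X|-1$ is binomial with mean $(N-1)p$. Since $\int_0^\infty S_1^X\,d\tau\le|X|-1$, the main term of Eq. (7) is at most $R[1+(N-1)p]$.

*(b)* In units of the nearest-neighbor coupling, the active spectra are $\{\pm1\}$ or $\{\pm1/8\}$ for two sites, and $\{-1/8,\ell_\pm\}$ for three. The only resonance between the connected sectors is at $-1/8$. It involves odd states, whereas the secular dynamics stays in the even subspace. So Eq. (11) holds.

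By Eq. (B1), $S_1^X(0)=\Gamma(|X|-2+W)$. Here $W=1$ for one site and $W=2$ for two. For three sites, $|\psi_1\rangle$ has mean energy $17/12$. Its populations of $\ell_\pm$ thus differ by $65/(3\sqrt{513})$, which gives $W=4421/1539$. Equation (11) yields

$$
S_1(0)=\Gamma_e\Big(4-\frac{196}{1539}\,p\Big)>R .
$$

For each $X$, the levels with $\nu=1$ are nondegenerate and decay at rates of at most $4\Gamma$. Hence $S_1(\tau)\ge S_1(0)e^{-4\Gamma\tau}$. Inserting this into Eq. (7) gives a lower bound that starts at $R$ with positive slope and is independent of $\epsilon$ and $\Delta$. For $p=2/3$, its maximum is $R(1+a)^2/4a>1.017R$, where $a=S_1(0)/2\Gamma\approx1.305$.

*(c)* Appendix C applies with the single bright state $|b\rangle$, and no exceptional ratio arises. Equation (C1) gives $S_1(\tau)\ge2(N-1)(1-p)^{N-2}\Gamma_ee^{-2\Gamma\tau}$. We conclude as in (b). ∎

## Appendix F: Proof of Theorem 6

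Take $\hat K=\hat H_0+\hat V$. Then $\Lambda=\Gamma$, $\delta\propto\Delta$ and $\epsilon\to0$, so the error in Eq. (7) vanishes.

The secular dynamics stays in the permutation-symmetric subspace. With $\nu$ emitters in $|g\rangle$, we have $\hat V=J\nu\,\hat n_b$ and $\hat S_0=\Gamma(\nu+1)\hat n_b$, where $\hat n_b$ counts emitters in $|b\rangle$.

Let $\vec z$ and $\vec b$ be the Bloch vectors of $|e\rangle$ and $|b\rangle$, with $c=\vec z\cdot\vec b=2p-1\le1/3$. Each excitation is a spin in a field along $\vec B_\nu=\vec z+\nu x\vec b$, with direction $\vec n_\nu$. The levels at fixed $\nu$ are nondegenerate, so the secular dynamics is a rate equation.

If $\vec n$ is a unit vector and $\vec n'$ is the direction of $\beta\vec n+x\vec b$, direct expansion gives

$$
(\vec n\cdot\vec n')(\vec n'\cdot\vec b)=\vec n\cdot\vec b+\frac{x\beta\,[1-(\vec n\cdot\vec b)^2]}{|\beta\vec n+x\vec b|^2}.\tag{F1}
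$$

With $\vec n=\vec z$ and $\beta=1$, this yields

$$
S_1(0)=2\Gamma\big[1+(\vec z\cdot\vec n_1)(\vec n_1\cdot\vec b)\big]=4\Gamma_e\Big[1+\frac{2(1-p)x}{1+2cx+x^2}\Big].
$$

Thus $S_1(0)\le R$ exactly when $x^2+(6-4p)x+1\le0$, which is Eq. (12). Outside this window, the limiting curve has positive slope and there is a burst.

Inside the window, let $u=-x>0$ and $y=\vec n_1\cdot\vec b$. The three levels with $\nu=1$ decay at the rates $2\Gamma(1+y)$, $2\Gamma$ and $2\Gamma(1-y)$. They leave the last excitation with Bloch vector $\vec m=\vec n_1$, $\vec b-2y\vec n_1$ and $-\vec n_1$, respectively. That excitation radiates at a rate that decreases from $\frac32\Gamma[1+(\vec m\cdot\vec n_2)(\vec n_2\cdot\vec b)]$. We check that this never exceeds the rate of the parent level.

1. For $\vec m=\vec n_1$, Eq. (F1) gives $(\vec m\cdot\vec n_2)(\vec n_2\cdot\vec b)\le y$, which suffices.
2. For $\vec m=\vec b-2y\vec n_1$, the product equals $\sin^2\phi-y^2$, where $\phi$ is the angle between $\vec n_1$ and $\vec n_2$. Since $\tan\phi=u\sqrt{1-c^2}/(1-3cu+2u^2)\le1/(2\sqrt2-1)$, the product is below $1/3$, as required.
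3. For $\vec m=-\vec n_1$, Eq. (F1) and $|\vec B_1|y=c-u$ reduce the claim to $3u|\vec B_1|\le1-7cu+7u^2$. Using $3u|\vec B_1|\le(9u^2+|\vec B_1|^2)/2$, it suffices that $\frac12-6cu+2u^2\ge0$. This holds for $c\le1/3$.

A parent level of rate $r$ thus produces a total emission rate of at most $re^{-r\tau}+r(1-e^{-r\tau})=r$. Hence $S_1(\tau)\le S_1(0)\le R$ at all times, and $\eta\to0$. ∎
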